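\documentclass[a4paper,UKenglish,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\aut}[1]{\mathcal{#1}}
\newcommand{\sema}[1]{\llbracket #1\rrbracket}
\newcommand{\DM}{\mathbb{DM}}
\newcommand{\picm}[1]{|#1|_{\subseteq}^{+}}
\newcommand{\nicm}[1]{|#1|_{\subseteq}^{-}}
\newcommand{\pdm}[1]{|#1|_{\leadsto}^{+}}
\newcommand{\ndm}[1]{|#1|_{\leadsto}^{-}}

\title{A Short Proof that the Diameter Measure on FDFAs is Robust}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Automata over infinite objects}
\keywords{Families of DFAs, Wagner hierarchy, duo-normalization, flowers}

\begin{document}
\maketitle

\begin{abstract}
A family of DFAs (FDFA) describes an $\omega$-regular language through its ultimately periodic words. Fisman, Goldberg and Zimerman introduced the diameter measure of an FDFA and proved that it gives the position of the language in the Wagner hierarchy. They also proved that computing it is PSPACE-complete under duo-normalized acceptance, and takes non-deterministic logarithmic space under normalized acceptance.

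We give short, self-contained proofs of these results. The chains counted by the diameter measure and the chains counted by Wagner's measure both yield a flower, that is, a copy of a parity condition inside the language. One recursion then turns any flower into both kinds of chain at once. The same recursion gives a pattern from which the upper bounds can be read, and the lower bound needs little more than a disjoint union of DFAs. Neither a pumping lemma for persistent words nor the theory of natural colors is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

A regular language of finite words determines its minimal DFA, and many properties of the language show up as patterns in that automaton. Deterministic automata on infinite words offer no such canonical object. One remedy is to return to finite words: an $\omega$-regular language is determined by its members of the form $uv^\omega$~\cite{Buchi62}, and the pairs $(u,v)$ can be read by DFAs~\cite{CNP93}. Families of right congruences~\cite{MS97} and families of DFAs (FDFAs)~\cite{Klarlund94,AF16,ABF18} are built on this idea.

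In an FDFA, a \emph{leading} automaton reads $u$ and selects a \emph{progress} DFA, which reads $v$. Under \emph{normalized} acceptance the answer has to be right only when $v$ loops in the leading automaton. Under \emph{duo-normalized} acceptance, studied by Fisman, Goldberg and Zimerman~\cite{FGZ}, it has to be right only when $v$ also loops on the state it reaches in the progress DFA.

Wagner~\cite{Wagner75} classified $\omega$-regular languages by the longest chains of nested, alternately accepting and rejecting cycles in a Muller automaton. The main theorem of~\cite{FGZ} finds the same numbers in an FDFA, as the lengths of the longest alternating chains of \emph{persistent} periods, each a prefix of the next. These lengths form the \emph{diameter measure}. The proof in~\cite{FGZ} builds a separate tower of nested powers for each of the two inequalities, choosing a new exponent at every level. In one direction it also needs a pumping lemma to keep the words persistent while the tower is built.\footnote{All comparisons are with the arXiv text of~\cite{FGZ}.}

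Our proof avoids this bookkeeping. Raise the words of a persistent chain to the power $n!$, where $n$ is the size of the progress DFA. Each of them then absorbs its predecessors, so \emph{every} product of these words is accepted or rejected according to the largest index in it. Such a system of words is called a \emph{flower}, and the cycles of a Wagner chain visibly form one too. It remains to go back from a flower to the two chains. A single recursion with a single exponent does both.

The complexity results of~\cite{FGZ} also become simpler. The recursion leaves a pattern in a progress DFA, which we call a \emph{ladder}, and the upper bounds amount to searching for it. For PSPACE-hardness we start, as~\cite{FGZ} does, from the intersection problem for DFAs and arrange the DFAs in a row, but we join them by one transition rule. For normalized FDFAs, the argument of~\cite{FGZ} passes through natural colors~\cite{ES22,BL24} and reliable words. We replace it by a one-line computation.

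The tools are not new. Flowers in automata are due to Niwi\'nski and Walukiewicz~\cite{NW98}. The version for languages is the \emph{semantic flower} of Dell'Erba, Schewe, Tang and Zhanabekova~\cite{DSTZ24}, who show that it captures the parity index. Nesting idempotent powers is a standard device, used in the algebraic treatment of Wagner's chains by Carton and Perrin~\cite{CP97}; see also~\cite{PP04}. Our contribution is the short route to the theorems of~\cite{FGZ}, and we prove what we need about flowers and idempotents directly.

\autoref{sec:prelim} fixes notation and recalls the Wagner hierarchy, and \autoref{sec:fdfa} recalls FDFAs. \autoref{sec:meas} proves the main theorem and then PSPACE-completeness. \autoref{sec:norm} treats normalized FDFAs, and \autoref{sec:disc} closes with a discussion. The proof of one routine fact is given in the appendix.

\section{Preliminaries}\label{sec:prelim}

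All automata are finite, complete and deterministic. We write $p\cdot x$ for the state reached from $p$ on the word $x$, and $\aut{A}(x)$ for the state that $\aut{A}$ reaches on $x$ from its initial state. The word $x$ \emph{loops on} $p$ if $p\cdot x=p$. We write $x\prec y$ if $x$ is a proper prefix of $y$, and $[k]$ for $\{1,\ldots,k\}$.

Let $x\equiv_{\aut{A}}y$ mean that $\aut{A}(zx)=\aut{A}(zy)$ for all $z\in\Sigma^*$. This relation is a congruence: it is preserved by concatenation on either side.

\begin{claim}[Powers]\label{clm:powers}
Let $\aut{A}$ have at most $n$ states, let $N=n!$, and let $x\in\Sigma^*$.
\begin{enumerate}
\item $x^Nx^N\equiv_{\aut{A}}x^N$.
\item If for every $z\in\Sigma^*$ there is $i>1$ with $\aut{A}(zx^i)=\aut{A}(zx)$, then $x^{N+1}\equiv_{\aut{A}}x$.
\end{enumerate}
\end{claim}
\begin{proof}
Iterating the map $p\mapsto p\cdot x$ leads within $n\leq N$ steps to a cycle, whose length is at most $n$ and so divides $N$. This gives the first item. In the second item the cycle is reached after one step.
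\end{proof}

\subsection{The Wagner Hierarchy}

A deterministic Muller automaton (DMA) $\aut{M}$ designates some sets of states as accepting. It accepts an infinite word if the states visited infinitely often form such a set. An \emph{SCC} of $\aut{M}$ is the set of states on a non-empty closed walk through a reachable state; it need not be maximal. An \emph{inclusion chain} of length $k$ is a sequence $S_1\subsetneq\cdots\subsetneq S_k$ of SCCs that are alternately accepting and rejecting. It is \emph{positive} if $S_1$ is accepting and \emph{negative} otherwise.

The \emph{inclusion measures} $\picm{\aut{M}}$ and $\nicm{\aut{M}}$ are the greatest lengths of a positive and of a negative inclusion chain, or $0$ if there is none. As in~\cite{FGZ}, the \emph{Wagner hierarchy} consists of the following classes, for $k\geq1$. A language is in $\DM^{\pm}_k$ if it has a DMA $\aut{M}$ with $\picm{\aut{M}}\leq k$ and $\nicm{\aut{M}}\leq k$. The class $\DM^{+}_k$ is defined by making the second inequality strict, and $\DM^{-}_k$ by making the first one strict.

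\section{FDFAs and their acceptance conditions}\label{sec:fdfa}

An FDFA $\aut{F}=(\aut{Q},\{\aut{P}_q\})$ has a leading automaton $\aut{Q}$, without an acceptance condition, and a progress DFA $\aut{P}_q$ for each state $q$ of $\aut{Q}$. We abbreviate $\aut{P}_{\aut{Q}(u)}$ to $\aut{P}_u$.

\begin{definition}[Decompositions and saturation]
A pair $(u,v)\in\Sigma^*\times\Sigma^+$ is a \emph{decomposition} of $uv^\omega$. It is \emph{normalized} if $\aut{Q}(uv)=\aut{Q}(u)$, and \emph{duo-normalized} if also $\aut{P}_u(vv)=\aut{P}_u(v)$.

\emph{Exact}, \emph{normalized} and \emph{duo-normalized} acceptance consider, respectively, all decompositions, the normalized ones and the duo-normalized ones. A word is accepted if $\aut{P}_u$ accepts $v$ for some considered decomposition $(u,v)$ of it. The FDFA is \emph{saturated} if any two considered decompositions of the same word give the same answer.
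\end{definition}

Following~\cite{FGZ}, we assume that FDFAs are saturated, including those given as inputs. By \autoref{clm:powers}, every word $uv^\omega$ has a duo-normalized decomposition $(uv^N,v^N)$. So an exact FDFA may be read as a normalized one, and a normalized FDFA as a duo-normalized one, without changing the accepted words.

These words are the ultimately periodic members of an $\omega$-regular language $L=\sema{\aut{F}}$ (see Appendix~\ref{app}). This language is unique~\cite{Buchi62} and, like every $\omega$-regular language, is recognized by a DMA~\cite{McNaughton66}. Under all three acceptance types we therefore have
\begin{equation}\label{eq:sat}
uv^\omega\in L\iff \aut{P}_u\text{ accepts }v\qquad\text{for every duo-normalized }(u,v).
\end{equation}

\section{The Diameter Measure -- Robustness through Flowers}\label{sec:meas}

We first recall the measure and the theorem to be proved.

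\begin{definition}[Persistent chains and the diameter measure~\cite{FGZ}]
A duo-normalized pair $(u,v)$ is \emph{persistent} if for every $z\in\Sigma^*$ there is $i>1$ with $\aut{P}_u(zv^i)=\aut{P}_u(zv)$.

A \emph{persistent chain} of length $k$ with respect to $u$ is a sequence $v_1\prec\cdots\prec v_k$ such that all pairs $(u,v_i)$ are persistent and the words $uv_i^\omega$ are alternately inside and outside $\sema{\aut{F}}$. It is \emph{positive} if $uv_1^\omega\in\sema{\aut{F}}$ and \emph{negative} otherwise.

The \emph{diameter measures} $\pdm{\aut{F}}$ and $\ndm{\aut{F}}$ are the greatest lengths of a positive and of a negative persistent chain, over all $u$, or $0$ if there is none.
\end{definition}

\begin{theorem}[Diameter equals inclusion~\cite{FGZ}]\label{thm:main}
Let $\aut{F}$ be an exact, normalized or duo-normalized FDFA, and let $\aut{M}$ be any DMA for $\sema{\aut{F}}$. Then $\pdm{\aut{F}}=\picm{\aut{M}}$ and $\ndm{\aut{F}}=\nicm{\aut{M}}$. Hence, for every $k\geq1$:\footnote{We correct two evident misprints in the arXiv text of~\cite{FGZ}. Its definition of persistence has $\aut{Q}_u$ for $\aut{P}_u$ and omits $i>1$; the form above is the one its proofs use. Its third item names the negative measure twice.}
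\begin{itemize}
\item $\sema{\aut{F}}\in\DM^{\pm}_k$ iff $\pdm{\aut{F}}\leq k$ and $\ndm{\aut{F}}\leq k$;
\item $\sema{\aut{F}}\in\DM^{+}_k$ iff $\pdm{\aut{F}}\leq k$ and $\ndm{\aut{F}}<k$;
\item $\sema{\aut{F}}\in\DM^{-}_k$ iff $\pdm{\aut{F}}<k$ and $\ndm{\aut{F}}\leq k$.
\end{itemize}
\end{theorem}

To see what the two kinds of chain share, take the language of words with infinitely many $aa$ and finitely many $bb$, and the three words $ab$, $aab$, $abb$. An infinite product of these words is in the language exactly when the last of the three that is used infinitely often is the second. This statement mentions no automaton, and so it can serve to compare two automata.

\begin{definition}[Flower, after~\cite{NW98,DSTZ24}]
A \emph{positive $k$-flower} of $L$ is a word $u\in\Sigma^*$ together with a morphism $h\colon[k]^*\to\Sigma^*$, whose \emph{petals} $h(1),\ldots,h(k)$ are non-empty, such that
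\[
u\,h(\alpha)\,h(\beta)^\omega\in L\iff\max\beta\text{ is odd}\qquad\text{for all }\alpha\in[k]^*,\ \beta\in[k]^+.
\]
Here $\max\beta$ is the largest letter of $\beta$.
\end{definition}

It suffices to check this when $\beta$ ends in its largest letter, because $\alpha(\beta_1\beta_2)^\omega=\alpha\beta_1(\beta_2\beta_1)^\omega$. Exchanging ``odd'' and ``even'' gives the negative version of this definition and of every argument below, so we write only the positive ones.

The next lemma is the only construction in the proof.

\begin{lemma}[Nesting the petals]\label{lem:nest}
Let $(u,h)$ be a positive $k$-flower of $L$. Fix finitely many automata, and let $x\equiv y$ mean that $x\equiv_{\aut{A}}y$ for each of them. There are a word $u'$ and non-empty words $y_1\prec\cdots\prec y_k$ such that, for all $i,j\in[k]$,
\[
\text{\upshape(a)}\ \ u'y_i^\omega\in L\text{ iff $i$ is odd},\qquad
\text{\upshape(b)}\ \ y_iy_j\equiv y_{\max(i,j)},\qquad
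\text{\upshape(c)}\ \ u'y_i\equiv u'.
\]
\end{lemma}
\begin{proof}
Let $N=n!$, where $n$ bounds the sizes of the automata, and put
\[
y_0=\epsilon,\qquad y_i=\bigl(y_{i-1}\,h(i)\,y_{i-1}\bigr)^N,\qquad u'=uy_k.
\]
Each $y_i$ with $i\geq1$ is $h(\beta)$ for some $\beta$ with $\max\beta=i$, which gives (a). For $j\leq i$ the word $y_j$ is both a prefix and a suffix of $y_i$, and $y_jy_j\equiv y_j$ by \autoref{clm:powers}. This gives (b), and (c) follows from $y_ky_i\equiv y_k$.
\end{proof}

\begin{proof}[Proof of \autoref{thm:main}]
We show that a positive chain of length $k$, of either kind, exists iff $L=\sema{\aut{F}}$ has a positive $k$-flower.

\emph{An inclusion chain gives a flower.} Given $S_1\subsetneq\cdots\subsetneq S_k$, let $u$ lead to a state $s\in S_1$, and let $h(i)$ label a non-empty closed walk from $s$ that visits exactly $S_i$. On $uh(\alpha)h(\beta)^\omega$ the states visited infinitely often form $S_{\max\beta}$, so $(u,h)$ is a flower.

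\emph{A persistent chain gives a flower.} Given $v_1\prec\cdots\prec v_k$ with respect to $u$, let $\aut{P}=\aut{P}_u$ have $n$ states, and put $h(i)=v_i^N$ with $N=n!$. For $j\leq i$ we can write $h(i)=v_jt$, so \autoref{clm:powers} gives
\[
h(j)\,h(i)=v_j^{N+1}t\ \equiv_{\aut{P}}\ v_jt=h(i).
\]
Thus, if $\beta$ ends in its largest letter $i$, both $h(\beta)$ and $h(\beta\beta)$ lead $\aut{P}$ to the state $\aut{P}(v_i^N)=\aut{P}(v_i)$. All petals loop on $\aut{Q}(u)$, so $(uh(\alpha),h(\beta))$ is duo-normalized. By~\eqref{eq:sat} it represents a word of $L$ iff $(u,v_i)$ does, that is, iff $i$ is odd.

\emph{A flower gives both chains.} Apply \autoref{lem:nest} to $\aut{M}$, $\aut{Q}$ and all the $\aut{P}_q$. By (c), each $y_i$ loops on $\aut{Q}(u')$ and on $\aut{M}(u')$. Since $y_iy_i\equiv y_i$, the pairs $(u',y_i)$ are persistent, and by (a) the $y_i$ form a positive persistent chain. Let $S_i$ be the SCC that $y_i$ traverses from $\aut{M}(u')$. By (a) it is accepting iff $i$ is odd. As $y_i\prec y_{i+1}$, we have $S_i\subsetneq S_{i+1}$, so the $S_i$ form a positive inclusion chain.
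\end{proof}

\begin{corollary}
The diameter measures of an FDFA depend only on its language.
\end{corollary}

We turn to computing the measure. Item (b) of \autoref{lem:nest} suggests what to look for.

\begin{definition}[Ladder]
A \emph{positive $k$-ladder} in $\aut{F}$ consists of a reachable state $q$ of $\aut{Q}$, states $p_1,\ldots,p_k$ of $\aut{P}_q$ with $p_i$ accepting iff $i$ is odd, and non-empty words $x_1,\ldots,x_k$ that loop on $q$. Writing $p_0$ for the initial state of $\aut{P}_q$, we require
\[
p_j\cdot x_i=p_{\max(i,j)}\qquad\text{for }0\leq j\leq k\text{ and }1\leq i\leq k.
\]
\end{definition}

\begin{lemma}[Ladders]\label{lem:ladder}
We have $\pdm{\aut{F}}\geq k$ iff $\aut{F}$ has a positive $k$-ladder. In particular, $\pdm{\aut{F}}$ is at most the size of the largest progress DFA.
\end{lemma}
\begin{proof}
By the proof of \autoref{thm:main}, $\pdm{\aut{F}}\geq k$ iff there is a positive $k$-flower. Given a flower, apply \autoref{lem:nest} to the automata of $\aut{F}$ and take $q=\aut{Q}(u')$, $x_i=y_i$ and $p_i=\aut{P}_q(y_i)$. By (a)--(c) and~\eqref{eq:sat} this is a ladder. Given a ladder, let $u$ reach $q$ and put $h(i)=x_i$. Then $h(\beta)$ leads from $p_0$ to $p_{\max\beta}$ and loops there, so $(u,h)$ is a flower by~\eqref{eq:sat}.

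Finally, $p_1,\ldots,p_k$ are distinct. If $p_i=p_j$ with $1\leq i<j$, then reading $x_{i+1}$ gives $p_{i+1}=p_j=p_i$, although exactly one of $p_i$ and $p_{i+1}$ is accepting.
\end{proof}

\begin{theorem}\label{thm:upper}
Whether $\pdm{\aut{F}}\geq k$, or $\ndm{\aut{F}}\geq k$, can be decided in non-deterministic space $O(k\log|\aut{F}|)$. Both measures are computable in polynomial space.
\end{theorem}
\begin{proof}
Guess $q$ by walking in $\aut{Q}$, and guess $p_1,\ldots,p_k$. Then guess each $x_i$ letter by letter, following its $k+2$ runs from $q,p_0,\ldots,p_k$. Only $k\leq|\aut{F}|$ has to be tried, by \autoref{lem:ladder}, and non-deterministic polynomial space equals PSPACE~\cite{Savitch70}.
\end{proof}

For the lower bound we use a progress DFA that is weak, in the sense that no cycle contains both accepting and rejecting states. This is a natural choice, since Bohn, Li, L\"oding and Schewe~\cite{BLLS25} relate duo-normalized FDFAs to families of weak automata.

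\begin{theorem}\label{thm:lower}
Given a duo-normalized FDFA $\aut{F}$ and $k$, it is PSPACE-hard to decide whether $\pdm{\aut{F}}\geq k$, and likewise for $\ndm{\aut{F}}$ and for the maximum of the two. This holds even with a one-state leading automaton.
\end{theorem}
\begin{proof}
Deciding whether given DFAs $D_1,\ldots,D_m$ accept a common word is PSPACE-complete~\cite{Kozen77}. Add a new letter $c$, and let $D_\ell$ accept in addition exactly the words $c,c^2,\ldots,c^{\ell-1}$. This takes polynomial time and keeps the intersection unchanged, since $D_1$ gains nothing. Call the enlarged alphabet $\Gamma$. Let $D_0$ and $D_{m+1}$ be one-state DFAs for $\emptyset$ and $\Gamma^*$, and let $\iota_\ell$ be the initial state of $D_\ell$.

The FDFA $\aut{F}$ has one leading state. Its progress DFA $\aut{P}$ is the disjoint union of $D_0,\ldots,D_{m+1}$, started at $\iota_0$, with one more letter $\sharp$. On $\sharp$, a state of $D_\ell$ moves to $\iota_\ell$ if it is final in $D_\ell$, and to $\iota_{\ell+1}$ otherwise. The accepting states of $\aut{P}$ are all the states of the $D_\ell$ with $\ell$ odd. Note that a run never returns to an earlier $D_\ell$.

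\emph{Saturation.} A \emph{block} of an ultimately periodic word is a word $x\in\Gamma^*$ such that $\sharp x\sharp$ occurs in it infinitely often. The \emph{level} of the word is the least $\ell\geq0$ such that $D_\ell$ accepts all its blocks. Consider the run of $\aut{P}$ on $v^\omega$. If $v$ has no $\sharp$, there are no blocks and the run stays in $D_0$. Otherwise the first $\sharp$ takes it to $\iota_1$, and it then reads the blocks of $v^\omega$ cyclically, leaving $D_\ell$ exactly when $D_\ell$ rejects one. In both cases it settles in $D_\ell$, where $\ell$ is the level of $v^\omega$, and hence of $uv^\omega$ for every $u$. If $(u,v)$ is duo-normalized, the run visits $\aut{P}(v)$ infinitely often, so $\aut{P}$ accepts $v$ iff this level is odd. Thus $\aut{F}$ is saturated and accepts the words of odd level.

\emph{A common word gives a flower.} Suppose that $D_1,\ldots,D_m$ all accept $x$. Put $h(1)=x\sharp$ and $h(i)=c^{i-1}\sharp$ for $2\leq i\leq m+1$. The part of $h(i)$ before $\sharp$ is accepted by $D_\ell$ iff $\ell\geq i$, so $h(\alpha)h(\beta)^\omega$ has level $\max\beta$. Hence $(\epsilon,h)$ is a positive $(m+1)$-flower, and $\pdm{\aut{F}}\geq m+1$.

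\emph{A ladder gives a common word.} Suppose that either measure is at least $m+1$, and take an $(m+1)$-ladder of that sign. The indices of the DFAs containing $p_1,\ldots,p_{m+1}$ increase and alternate in parity, so they are $0,\ldots,m$ or $1,\ldots,m+1$. Let $p_r$ be the state in $D_1$. The word $x_r$ leads from $\iota_0$ to $p_r$, so it contains $\sharp$. It also loops on a state of $D_\ell$ for every $\ell\in[m]$, and the run on $x_r^\omega$ from that state never leaves $D_\ell$. Hence any block of $x_r^\omega$ is accepted by all of $D_1,\ldots,D_m$.

This proves hardness for the positive measure and for the maximum. For the negative measure, swap the accepting and rejecting states of $\aut{P}$.
\end{proof}

\begin{corollary}
Locating the language of a duo-normalized FDFA in the Wagner hierarchy is PSPACE-complete.
\end{corollary}

\section{The Diameter Measure of Normalized FDFAs}\label{sec:norm}

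The search for a ladder is costly because each $x_i$ has to behave correctly on all the $p_j$. For a normalized FDFA it is enough to check consecutive states. The criterion below is essentially the one tested in~\cite{FGZ}, where it is derived using results of Bohn and L\"oding~\cite{BL24}. We derive it from the freedom to rotate a period, using a variant of Arnold's congruence~\cite{Arnold85}.

\begin{lemma}[Checking a ladder locally]\label{lem:local}
Let $\aut{F}$ be normalized or exact. Then $\pdm{\aut{F}}\geq k$ iff there are a reachable state $q$ of $\aut{Q}$ and states $p_1,\ldots,p_k$ of $\aut{P}_q$, with $p_i$ accepting iff $i$ is odd, such that:
\begin{enumerate}
\item for each $i$, some non-empty word $z_i$ loops on $q$ and satisfies $\aut{P}_q(z_i)=p_i=p_i\cdot z_i$;
\item for each $i<k$, some word loops on $q$ and leads from $p_i$ to $p_{i+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
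A ladder satisfies both conditions. For the converse, let $u$ reach $q$, let $\aut{P}=\aut{P}_q$, and call a word a \emph{loop} if it loops on $q$. For loops $x$ and $y$, the DFA $\aut{P}$ accepts $xy$ iff it accepts $yx$. Indeed, unless $xy$ is empty, $(u,xy)$ and $(ux,yx)$ are normalized decompositions of the same word.

For loops $x,y$, write $x\approx y$ if, for all loops $s,t$, the DFA $\aut{P}$ accepts $sxt$ iff it accepts $syt$. This is a congruence on loops. Moreover, $\aut{P}(x)=\aut{P}(y)$ implies $x\approx y$: rotate $sxt$ to $xts$, replace $x$ by $y$, and rotate back.

For $j\leq i$, the second condition gives a loop $t$ with $\aut{P}(z_jt)=p_i=\aut{P}(z_i)$. Since also $\aut{P}(z_jz_j)=\aut{P}(z_j)$, we get
\[
z_jz_i\approx z_jz_jt\approx z_jt\approx z_i.
\]
Put $h(i)=z_i$. If $\beta$ ends in its largest letter $i$, then $h(\beta)\approx z_i$, so $\aut{P}$ accepts $h(\beta)$ iff $i$ is odd. As $(uh(\alpha),h(\beta))$ is normalized, $(u,h)$ is a positive $k$-flower.
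\end{proof}

\begin{proposition}
For normalized and exact FDFAs, the diameter measures, and hence the position in the Wagner hierarchy, can be computed in non-deterministic logarithmic space.
\end{proposition}
\begin{proof}
By \autoref{lem:ladder} we may assume $k\leq|\aut{F}|$. Guess $q$ by walking in $\aut{Q}$, and then guess $p_1,p_2,\ldots,p_k$ in turn, storing only the last two and a counter. Guess the words of \autoref{lem:local} letter by letter, following three runs for the first condition and two for the second. This decides whether a measure is at least $k$. Non-deterministic logarithmic space is closed under complement~\cite{Immerman88,Szelepcsenyi88}, so the exact value can be certified too.
\end{proof}

\section{Discussion}\label{sec:disc}

We have reproved the correspondence between the diameter measure and the Wagner hierarchy, for all three acceptance types, together with its complexity bounds. The succinctness results of~\cite{FGZ} are a separate matter, which we have not revisited.

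The simplification comes from separating two tasks. The given automaton is used only to show that all products of certain words obey a parity condition. After that the words can be rearranged freely, and there is no persistence to preserve. Moving from $u$ to $u'=uy_k$ also settles two points that a direct translation has to address. A loop of the Muller automaton need not be a loop of the leading automaton, and different periods read after the same $u$ may lead the Muller automaton to disjoint SCCs.

Two further facts come with the proofs. The equivalence of flowers and inclusion chains does not involve an FDFA, so it includes Wagner's theorem that equivalent DMAs have the same inclusion measures. Also, by \autoref{thm:upper} and closure under complement, membership in any \emph{fixed} class of the hierarchy is decidable in non-deterministic logarithmic space, even for duo-normalized FDFAs.

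\appendix
\section{Omitted Proofs}\label{app}

The statement of \autoref{thm:main} presupposes that an FDFA defines an $\omega$-regular language. For completeness we include the usual argument~\cite{CNP93,ABF18}.

\begin{claim}
The words accepted by a duo-normalized FDFA are exactly the ultimately periodic members of some $\omega$-regular language.
\end{claim}
\begin{proof}
For a state $q$ of $\aut{Q}$ and an accepting state $p$ of $\aut{P}_q$, consider the regular sets
\[
U_q=\{u\mid\aut{Q}(u)=q\},\qquad
V_{q,p}=\{v\in\Sigma^+\mid q\cdot v=q,\ \aut{P}_q(v)=p=p\cdot v\}.
\]
The accepted words are those of the form $uv^\omega$ with $u\in U_q$ and $v\in V_{q,p}$ for some $q$ and $p$. All of them lie in the $\omega$-regular language $\bigcup_{q,p}U_qV_{q,p}^\omega$.

Conversely, let $w=uv_1v_2\cdots$ be ultimately periodic, with $u\in U_q$ and every $v_i\in V_{q,p}$. As $w$ has finitely many distinct suffixes, $v_iv_{i+1}\cdots=v_jv_{j+1}\cdots$ for some $i<j$. Hence $w=uv_1\cdots v_{i-1}(v_i\cdots v_{j-1})^\omega$. Here $uv_1\cdots v_{i-1}\in U_q$ and $v_i\cdots v_{j-1}\in V_{q,p}$, so $w$ is accepted.
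\end{proof}

\end{document}
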